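\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Dyson hierarchical quantum Ising chain with random transverse fields:\\ exact dynamical and magnetic exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dyson hierarchical quantum Ising chain with couplings $J(r)\propto r^{-1-\sigma}$ and transverse fields uniform on $[0,W]$ is analyzed without truncating the Hilbert space. For every $\sigma>0$ it is proved that, at the critical point, a block of $L$ spins almost surely has a gap $L^{-1-\sigma+o(1)}$ and a magnetic moment $L^{o(1)}$, and that the magnetization in a longitudinal field $b$ is $b^{1/(1+\sigma)+o(1)}$. The exponents $z=1+\sigma$ and $x=1$ are those predicted by Strong Disorder Renormalization, and they exclude the block renormalization estimates $z\simeq\sigma$ and $x\simeq1/2$.
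\end{abstract}

\maketitle

\section{Introduction}

In Dyson's hierarchical geometry \cite{dyson}, a {\it block} is a dyadic interval, and two sites in different halves of a block of size $2\ell$ have the coupling $J_{ij}=\ell^{-1-\sigma}$. With $X_i=\sigma_i^x$ and $Z_i=\sigma_i^z$, the quantum Ising Hamiltonian of a set $\Lambda$ reads
\begin{equation}
H_\Lambda(b)=-\sum_i h_iZ_i-\sum_{i<j}J_{ij}X_iX_j-\sum_i b_iX_i .
\end{equation}
The transverse fields $h_i$ are independent and uniform on $[0,W]$. The longitudinal field $b_i\ge0$ is uniform unless stated otherwise. We write
\begin{equation}
\alpha=1+\sigma,\qquad s=1/\alpha .
\end{equation}

At criticality, the gap $\Delta_L\sim L^{-z}$ of a block of size $L$ and the magnetic moment $\mu_L\sim L^{1-x}$ of its two lowest states define the exponents $z$ and $x$. There are two conflicting predictions. For the translation invariant long-ranged chain, the Strong Disorder Renormalization of Juh\'asz, Kov\'acs and Igl\'oi \cite{jki} gives
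\begin{equation}
z=1+\sigma,\qquad x=1,
\label{sdrg}
\end{equation}
with $\mu_L\sim\ln^2L$ (see \cite{kji,review} for later developments). Since $z$ is finite, the method is not known to be exact here. For the hierarchical chain, the block renormalization of Monthus \cite{monthus} gives numerically
\begin{equation}
z\simeq\sigma,\qquad x\simeq1/2 .
\label{blockrg}
\end{equation}
Ref. \cite{monthus} left open whether the disagreement is caused by the approximations or by the hierarchical geometry. To our knowledge, neither exponent has since been derived rigorously.

In this paper both are obtained for the full Hamiltonian. Let $M_L(b)=\sum_i\av{X_i}$ be the ground-state magnetization of the block $[1,L]$, and let $m(b)=\lim_L\E M_L(b)/L$. Let $\Delta_L$ be the gap at $b=0$. We define the moment as the magnetization induced by a field equal to the gap,
\begin{equation}
\mu_L=M_L(\Delta_L).
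\end{equation}
The matrix element of $\sum_iX_i$ between the two lowest states is at most $\mu_L+1/2$ (section \ref{sec_gap}).

\medskip
\noindent{\bf Theorem.} {\it For every $\sigma>0$ there is $0<W_c<\infty$ such that $m(0^+)>0$ for $W<W_c$ and $m(0^+)=0$ for $W\ge W_c$. At $W=W_c$,
\begin{equation}
m(b)=b^{\frac1{1+\sigma}+o(1)}\qquad(b\to0),
\label{main1}
\end{equation}
and almost surely
\begin{equation}
\Delta_L=L^{-(1+\sigma)+o(1)},\qquad \mu_L=L^{o(1)}\qquad(L=2^n\to\infty).
\label{main2}
\end{equation}}

The proof measures the slowness of a block through its parity $e^{-\Phi}$ in a small field. The cheapest rare regions with relaxation time $e^y$ have probability about $e^{-\lambda_*y}$, for some $\lambda_*\le1$. Such a region can be attached to any magnetized spin of a slow cluster, and the relaxation times then multiply. A large moment would offer so many points of attachment that still cheaper rare regions would exist. Moments are therefore subpolynomial. The matching lower bound follows from a finite-size criterion for the paramagnetic phase.

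Section \ref{sec_ineq} derives inequalities at fixed disorder. Section \ref{sec_mom} defines $\lambda_*$, and section \ref{sec_rare} constructs the rare regions. The critical point is located in section \ref{sec_wc}. The moments are bounded in section \ref{sec_upper}, and the proof is completed in section \ref{sec_crit}. The Appendix recalls the standard tools.

\section{Ground-state inequalities at fixed disorder}
\label{sec_ineq}

Here the couplings $J_{ij}\ge0$ are arbitrary. The ground state is positive in the $X$ basis, and we set
\begin{equation}
\Pi=\prod_iZ_i,\qquad O=\av{\Pi}=e^{-\Phi},\qquad m_i=\av{X_i},\qquad M=\sum_im_i .
\end{equation}
Thus $O$ is the overlap of the ground states in the fields $b$ and $-b$.

\subsection{Positivity for two copies}
\label{sec_pos}

We use Ginibre's construction \cite{ginibre}. Take a second, primed copy of the system, and on each site use the basis $\uparrow\uparrow\pm\downarrow\downarrow$, $\downarrow\uparrow\pm\uparrow\downarrow$ built from the eigenstates of $Z$. Then $X\pm X'$ and $Z'\pm Z$ have nonnegative entries, while $XX'$ and $ZZ'$ are diagonal with entries $\pm1$.

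A {\it monomial} is a product of $X$'s or a product of $Z$'s. For a monomial $G$, the entries of $G+G'$ are nonnegative. Those of $G-G'$ are nonnegative for type $X$ and nonpositive for type $Z$. Hence $e^{-t(H+H')}$ and the doubled ground state have nonnegative entries.

The truncated imaginary-time correlation $\av{V(t);G}=\frac12\av{(V-V')(t)(G-G')}$ of two monomials is therefore nonnegative for equal types and nonpositive for opposite types. If $H$ contains the term $-gV$, then $\partial_g\av G=\int_{-\infty}^{\infty}\av{V(t);G}\,dt$. So $\Phi$ and $m_i$ increase with each $J_{jk}$ and $b_j$, and decrease with each $h_j$. In particular, $\Phi$ and $M$ are superadditive over disjoint sets.

\subsection{Differential inequalities}

Let $V$ be a positive combination of monomials of one type. Let $A$ be a monomial that anticommutes with $V$ and commutes with the rest of $H$, so that $\av{VA}=0$ and $[H,A]=-2gVA$. As Lebowitz did for classical spins \cite{leb77}, we insert the nonnegative diagonal matrix $1\pm AA'$ next to $V-V'$. This does not change the sign, which gives
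\begin{equation}
|\av{V(t);G}|\ge\av A\,|\av{(VA)(t)G}|=\frac{\av A}{2g}\,|\partial_t\av{A(t)G}| .
\end{equation}
Integration over both half-lines yields
\begin{equation}
|g\partial_g\av G|\ge\av A\,|\av{AG}-\av A\av G| .
\end{equation}

(i) The choice $gV=b\sum_iX_i$, $A=\Pi$ gives $b\partial_b\Phi\ge1-O^2$ and $b\partial_bM\ge O^2M$. Hence $\sqrt{e^{2\Phi}-1}/b$ and $Me^{\Phi}/b$ increase with $b$. For $r,\lambda\in(0,1]$, the concavity of $v\mapsto v^{\lambda/2}$ then gives
\begin{equation}
e^{\lambda\Phi(rb)}-1\le r^\lambda(e^{\lambda\Phi(b)}-1),\qquad M(rb)\le\min(1,re^{\Phi(b)})\,M(b).
\label{lowerfield}
\end{equation}
Let $F=\lambda\Phi+\kappa M$ with $\kappa\ge0$. Write $e^F-1=(e^{\lambda\Phi}-1)e^{\kappa M}+(e^{\kappa M}-1)$, and use $\min(1,v)\le v^\lambda$ and convexity in the second term. This gives
\begin{equation}
e^{F(rb)}-1\le2r^\lambda(e^{F(b)}-1).
\label{contract}
\end{equation}

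(ii) The choice $gV=h_jZ_j$, $A=X_j$ gives
\begin{equation}
-h_j\partial_{h_j}\Phi\ge m_j^2,\qquad -h_j\partial_{h_j}\ln m_j\ge1-m_j^2,
\label{hder}
\end{equation}
so that $O/(h_jm_j)$ increases with $h_j$. Now add to $\Lambda$ a {\it probe} spin with Hamiltonian $-h_0Z_0-X_0B$, where $B=b+\sum_kJ_{0k}X_k$. As $h_0\to\infty$, the parity tends to $O_\Lambda$, and $h_0m_0=\av{BZ_0}$ tends to $\av B_\Lambda$. Since $m_0\le1$, we get for all $h_0$
\begin{equation}
O_{\Lambda+{\rm probe}}\le h_0\,O_\Lambda/\av B_\Lambda .
\label{probe}
\end{equation}

\subsection{Replacement of couplings by fields}

Partition $\Lambda$ into parts, and let $K_{ij}$ be the couplings between different parts. A superscript $0$ refers to the system without them. Suppose that the fields $a_i$ satisfy $\sum_jK_{ij}m_j^0(b+a)\le a_i$. Then
\begin{equation}
m_i(b)\le m_i^0(b+a),\qquad \Phi(b)\le\Phi^0(b+a).
\label{mf}
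\end{equation}
To prove this, put $v=m^0(b+a)$ and interpolate with couplings $tK$ and fields $b+(1-t)Kv$. At $t=0$ one has $m\le v$. The GHS inequality gives
$\partial_tm_i\le\sum_{jk}(\partial_{b_j}m_i)K_{jk}(m_k-v_k)$,
so $m\le v$ on $[0,1]$ by Gronwall's lemma. Eq. (\ref{lebowitz}) of the Appendix then gives
$\partial_t\Phi\le\sum_{jk}(\partial_{b_j}\Phi)K_{jk}(m_k-v_k)\le0$.

\subsection{Bounds on the zero-field gap}
\label{sec_gap}

Let $E_0$ and $E_0+\Delta$ be the two lowest levels at $b=0$, with eigenvectors $|0\rangle,|1\rangle$ of definite parity. The ground state in the field $b$ has odd weight $(1-O)/2$, so
\begin{equation}
E_0\ge E_0(b)\ge E_0+\Delta(1-O)/2-bM .
\end{equation}
The variational principle on the span of $|0\rangle,|1\rangle$ gives $E_0(b)+E_1(b)\le2E_0+\Delta$. Together with $E_1(b)-E_0(b)\ge2b$ (Eq. (\ref{ly})), we obtain for every $b>0$
\begin{equation}
2b\,[1-M(b)]\le\Delta\le\frac{2bM(b)}{1-O(b)} .
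\label{gap}
\end{equation}
In particular $M(\Delta)\ge1/2$. The same trial states give $E_0(b)\le E_0+\Delta/2-b|\langle0|\sum_iX_i|1\rangle|$, so this matrix element is at most $M(\Delta)+1/2$.

\subsection{Pinning by slow spins}

Suppose that $h_i\le1/(2\beta)$ on a set $I$, and let $H^I$ be $H$ with these fields set to zero. The Gibbs states at inverse temperature $\beta$ then satisfy
\begin{equation}
\av{\Pi}_{\beta,H}\le\av{\Pi_{\Lambda\setminus I}}_{\beta,H^I}.
\label{fold}
\end{equation}
Indeed, expand ${\rm Tr}\,\Pi e^{-\beta H}$ in the $h_i$, $i\in I$. Each term is a trace with $Z$-monomials inserted on the time circle. It vanishes unless every $h_i$ occurs an odd number of times.

Fold the circle along a diameter, as in \cite{mms}. The trace becomes a matrix element of the doubled evolution in the vector $\otimes(\uparrow\uparrow+\downarrow\downarrow)$. An insertion $G$ becomes $\frac12(G'+G)\pm\frac12(G'-G)$, according to the half in which it lies. By section \ref{sec_pos}, the trace does not decrease when all insertions are reflected into one half. Repeated folding about the midpoint of the occupied arc brings them all to the same time. Hence
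${\rm Tr}\,\Pi e^{-\beta H}\le\prod_I\sinh(\beta h_i)\,{\rm Tr}\,\Pi_{\Lambda\setminus I}e^{-\beta H^I}$.
Since ${\rm Tr}\,e^{-\beta H}\ge{\rm Tr}\,e^{-\beta H^I}$, Eq. (\ref{fold}) follows.

Write $(J_I)_k=\sum_{i\in I}J_{ik}$ for the field created by the pinned spins. For $b>0$ both Hamiltonians have a gap of at least $2b$, so
\begin{equation}
O_\Lambda(b)\le O_{\Lambda\setminus I}(J_I)+2^{|\Lambda|+2}e^{-2b\beta}.
\label{pin}
\end{equation}

\section{Moments of the inverse parity}
\label{sec_mom}

\subsection{Definitions}

We return to the hierarchical chain. Block sizes are powers of two, and $b$ is small. The constants $c,C>0$ may depend on $\sigma$, $W$ and the fixed exponents, but not on $b$ or on sizes. The total coupling of a site to the outside of its block of size $\ell$ is $C_0\ell^{-\sigma}$, with $C_0=(1-2^{-\sigma})^{-1}$. Eq. (\ref{mf}) with all couplings removed gives
\begin{equation}
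\Phi_\Lambda\le\sum_i\ln(1+C/h_i).
\label{trivial}
\end{equation}
For $0\le\lambda<1$ and $\kappa\ge0$ we may thus define
\begin{equation}
\psi_L(\lambda,\kappa,b)=\frac1L\ln\E\,e^{\lambda\Phi_L(b)+\kappa M_L(b)},\qquad\psi=\sup_L\psi_L=\lim_L\psi_L .
\end{equation}
We omit $\kappa$ when it vanishes. Each $\psi_L$ is continuous and decreasing in $W$. Let $L_b\asymp b^{-1/\sigma}$ be the smallest size with $C_0L_b^{-\sigma}\le b$. Eq. (\ref{mf}) gives
\begin{equation}
\psi(\lambda,\kappa,b)\le\psi_{L_b}(\lambda,\kappa,2b).
\label{finite}
\end{equation}
The rare-region exponent is the increasing function
\begin{equation}
\lambda_*(W)=\sup\{\lambda\in[0,1):\ \psi(\lambda,0^+)=0\}.
\end{equation}

\subsection{First bound in the field}

Let $\Lambda$ have size $L=L_b$, and put $w=\ln(e+1/W)$. In this subsection the constants are uniform for $W$ bounded above and $\lambda$ bounded away from $1$.

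Apply Eq. (\ref{pin}) at the field $b/2$ with $\beta=wL/b^2$. If the spins of $I$ are slow and $\Phi_{\Lambda\setminus I}(J_I)\le wL/(2b)$, it gives $\Phi_\Lambda(b/2)\ge\Phi_{\Lambda\setminus I}(J_I)-\ln2$. Larger values of $\Phi_{\Lambda\setminus I}$ contribute at most $1$ to $\E e^{\lambda\Phi_{\Lambda\setminus I}}$, by Eq. (\ref{trivial}) and Markov's inequality with exponent $(1+\lambda)/2$. Paying for the probability that $I$ is slow, we find for every deterministic $I$
\begin{equation}
\E\,e^{\lambda\Phi_{\Lambda\setminus I}(J_I)}\le(w/b)^{C|I|}\,\E\,e^{\lambda\Phi_\Lambda(b/2)}.
\label{pinav}
\end{equation}

Put $\delta=\sqrt b$. Let $I$ contain one site in each block of size $\asymp b^{-s/2}$, chosen so that $\delta J_I\ge2b$. By Eq. (\ref{mf}),
$\Phi_\Lambda(2b)\le\sum_I\ln(1+C/h_i)+\Phi_{\Lambda\setminus I}((1+\delta)J_I)$.
By monotonicity and rescaling, the last term is at most $\Phi_{\Lambda\setminus I}(J_I)$ evaluated at $h/(1+\delta)$. This rescaling multiplies the density of each field by at most $1+\delta$. Hence
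\begin{equation}
\E\,e^{\lambda\Phi_\Lambda(2b)}\le e^{Cw|I|+\delta L}\,\E\,e^{\lambda\Phi_{\Lambda\setminus I}(J_I)},\qquad|I|\asymp Lb^{s/2}.
\label{rescale}
\end{equation}
Eqs (\ref{finite}), (\ref{pinav}) and (\ref{rescale}) give $\psi(\lambda,b)\le\psi(\lambda,b/2)+Cwb^{s/2}\ln(1/b)$. By iteration,
\begin{equation}
\psi(\lambda,b)\le\psi(\lambda,0^+)+Cw\,b^{s/3}.
\label{first}
\end{equation}

\subsection{Improved bound in the field}

We next show that, for $\lambda<\lambda_*$,
\begin{equation}
\psi(\lambda,b)\le Cb^s\ln(1/b).
\label{second}
\end{equation}
Keep $L=L_b$. Call a site {\it fast} if $h_i\ge W/2$, and a block {\it poor} if fewer than a quarter of its sites are fast. A block of size $D$ is poor with probability at most $e^{-D/8}$.

Let ${\cal G}$ be the event that no block of size at least $Lb^{s/4}$ is poor. Eq. (\ref{first}) at a slightly larger $\lambda$ and H\"older's inequality give $\E[e^{\lambda\Phi_\Lambda(2b)};{\cal G}^c]\le1$. Let $\ell$ be the largest size not exceeding $b^{-s}$, and let $N$ count the sites lying in poor blocks of size at least $\ell$. Summing over disjoint families of such blocks gives $\E e^{N/16}\le(1+e^{-\ell/16})^{2L}\le2$.

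On ${\cal G}$, start from $\Lambda$ and halve a block as long as it is larger than $\ell$ and neither half is poor. No final block is poor. Each has size $\ell$ or has a poor half. In a final block of size $D$, put the first $\lceil C_1bD^\alpha\rceil$ fast sites into $I$. There are enough of them, because $bD^\sigma\le Cb^{s\sigma/4}$. Then
\begin{equation}
J_I\ge C_1b,\qquad|I|\le CLb^s+Cb^{s\sigma/4}N .
\end{equation}
An isolated fast spin in the field $C_0+2b$ has magnetization at most some $\vartheta<1$. Take $C_1=2/(1-\vartheta)$, so that $2b+\vartheta J_I\le J_I$. Eq. (\ref{mf}) gives $\Phi_\Lambda(2b)\le C|I|+\Phi_{\Lambda\setminus I}(J_I)$. Summing Eq. (\ref{pinav}) over all possible $I$, we get for $C_2$ large
\begin{equation}
\E[e^{\lambda\Phi_\Lambda(2b)}b^{C_2|I|};{\cal G}]\le3\,\E\,e^{\lambda\Phi_\Lambda(b/2)} .
\end{equation}
With $\delta=b^{s\sigma/8}$ one has $\E[b^{-C_2|I|/\delta};{\cal G}]^\delta\le2b^{-CLb^s}$. H\"older's inequality therefore yields
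\begin{equation}
\psi((1-\delta)\lambda,b)\le\psi(\lambda,b/2)+Cb^s\ln(1/b),
\end{equation}
uniformly for $\lambda$ in compact subsets of $(0,\lambda_*)$. Along $b,b/2,b/4,\dots$ the numbers $\delta$ have a small sum, so the exponents remain in such a subset. Iteration proves Eq. (\ref{second}).

\subsection{First bound on the magnetization}

We use an entropy argument in the spirit of \cite{chayes}. Write $h_j=We^{-\xi_j}$ and replace each $\xi_j$ by $(1+\delta)\xi_j$. The relative entropy per site is at most $\delta^2/2$. By Eq. (\ref{hder}), the new mean of $\Phi/L$ is at least $\delta q$, where $q=\E[m_j^2\xi_j]$. The Gibbs variational principle with $\delta=\lambda q$ gives $\psi\ge\lambda^2q^2/2$. Separating the event $\xi_j<q^{1/3}$ gives $\E m_j\le2q^{1/3}$. With Eq. (\ref{first}),
\begin{equation}
m(b)\le Cb^{s/18}\qquad\text{whenever }\lambda_*>0 .
\label{mfirst}
\end{equation}

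\section{Rare regions}
\label{sec_rare}

We now use the space-time clusters recalled in the Appendix. An event on the disorder is called {\it decreasing} if it is preserved when fields are lowered.

\subsection{Cells with a nearly degenerate doublet}

Let $\lambda''>\lambda_*$. For every large block $U$ of size $\ell$, there are $y_0\in[c\ell,C\ell]$ and a decreasing event of probability at least $e^{-\lambda''y_0}$ on which the levels of $H_U(0)$ satisfy
\begin{equation}
E_1-E_0\le e^{-y_0},\qquad E_2-E_1\ge\ell^{-\alpha},\qquad|1\rangle\text{ is odd}.
\label{cell}
\end{equation}
We then call $U$ a {\it cell}.

Suppose first that $\lambda_*<1$, and pick $\lambda_*<\lambda<\min(\lambda'',1)$, so that $\psi(\lambda,0^+)>0$. Eqs (\ref{finite}) and (\ref{rescale}) with $b=C_0\ell^{-\sigma}$ provide a deterministic set $I$ with $1\le|I|\le\ell^{1-c}$ and $\E e^{\lambda\Phi_{U\setminus I}(J_I)}\ge e^{c\ell}$. Values of $\Phi$ above $C\ell$ are negligible by Eq. (\ref{trivial}). So some $y_0\in[c\ell,C\ell]$ satisfies $\Prob(\Phi_{U\setminus I}(J_I)\ge y_0)\ge e^{-\lambda y_0}$. We impose this event, together with $h_i\le1/(2\beta)$ on $I$, where $\beta=\ell^{\alpha+2}$. The second condition costs a factor $e^{-o(\ell)}$.

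Fixing one spin of $I$ creates a field of at least $\ell^{-\alpha}$ on all the others. By Eq. (\ref{ly}), $H^I$ has one ground state of each parity and a gap of at least $2\ell^{-\alpha}$. Since $\|H-H^I\|\le\ell^{-\alpha}/2$, the last two claims of Eq. (\ref{cell}) hold. Eq. (\ref{fold}) gives $\tanh(\beta(E_1-E_0)/2)\le e^{-y_0}+2^{\ell+2}e^{-\ell^2}$, which proves the first.

If $\lambda_*=1$, the same perturbation argument applies with $y_0=\ell$ to a single site with $h_i\le e^{-\ell}/2$.

Consider now the zero-field clusters of a cell on $[0,4\tau]$, with free ends and $\tau\ge\ell^{\alpha+2}$. Let $\varphi$ be the wave function of $|1\rangle$ in the $X$ basis, and let $f={\rm sgn}\,\varphi$. The function $|\varphi|$ is even and has energy at most $E_1$, so $\langle0|f|1\rangle^2\ge1-\ell^\alpha e^{-y_0}$. Since $f$ is odd, $\av{f(\tau)f(3\tau)}$ is at most the probability that a cluster crosses the window $[\tau,3\tau]$. The free ends change this correlation by at most $C2^\ell e^{-\ell^2}$. Therefore
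\begin{equation}
{\rm Prob}(\text{no crossing of }[\tau,3\tau])\le4\tau e^{-y_0}.
\label{cross}
\end{equation}

\subsection{Droplets}
\label{sec_drop}

Fix $\lambda'>\lambda''>\lambda_*$ and $\rho=\sigma s/120$. For large $y$, set
\begin{equation}
\ell\asymp y^\rho,\qquad N=\lceil y/y_0\rceil,\qquad n=\lceil y^{1-2\rho}\rceil,\qquad\tau=y^{\sigma+5\rho}.
\end{equation}
A {\it droplet} is a block $R$, of the smallest size containing $N\ell$ sites, whose first $N$ sub-blocks of size $\ell$ are cells. Thus $|R|\asymp y$. By imposing a further upper bound on one field, we make this a decreasing event of probability exactly $e^{-\lambda'y}$.

In any surrounding system, the clusters of a droplet dominate those of the following reference measure: independent zero-field cells, joined by independent bridges of rate $|R|^{-\alpha}$ per pair of sites. Under this measure, call $k\in\mathbb Z$ {\it good} if two conditions hold.

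(i) Each of the windows $[(k-1)\tau,(k+1)\tau]$ and $[k\tau,(k+2)\tau]$ is crossed in at least $n$ cells. For each window, select $n$ crossing paths in distinct cells by a fixed rule.

(ii) Any two sets of at least $n/8$ selected paths, all lying in distinct cells, are joined by a bridge during $[k\tau,(k+1)\tau]$.

By Eq. (\ref{cross}), condition (i) fails with probability at most $2^{N+1}(4\tau e^{-y_0})^{N-n}=e^{-y+o(y)}$, whatever happens outside $[(k-2)\tau,(k+3)\tau]$. Given the cells, condition (ii) fails with probability at most $4^{2n}\exp(-|R|^{-\alpha}\tau n^2/64)\le e^{-2y}$, independently for different $k$. So for any set $T$ of indices at mutual distance at least $5$,
\begin{equation}
{\rm Prob}(\text{all }k\in T\text{ are bad})\le e^{-(y-o(y))|T|}.
\label{bad}
\end{equation}

At a good index, more than half of the paths of each window are connected together. Otherwise they could be split into two unconnected groups of at least $n/4$ paths, contradicting (ii). Condition (ii) also joins the majorities of the two windows. Hence {\it along a run of good indices, a single cluster occupies at least $n/2$ sites at every time}.

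\subsection{Ferromagnetic order for $\lambda_*<s$}
\label{sec_order}

Choose $\lambda'>\lambda_*$ and $c>0$ with $\lambda'(\alpha+2c)<1$. Almost surely, for all large $k$, the block $(2^k,2^{k+1}]$ contains a droplet with $e^y=2^{(\alpha+2c)k}$. Put $T_k=2^{(\alpha+c)k}$.

By Eq. (\ref{bad}), a cluster of this droplet covers $[0,T_k]$, except with probability $2^{-ck+o(k)}$. It is joined to the cluster of the next droplet, except with probability $\exp(-2^{-\alpha(k+1)}T_k)$. These errors are summable. For every $b>0$, an infinite chain of such clusters carries a mark. So some droplet has a total magnetization of at least $1/2$ for all $b>0$. All sites are equivalent in law, and thus $m(0^+)>0$.

\section{Location of the critical point}
\label{sec_wc}

\subsection{Decoupling of large blocks}

Suppose that $\psi(\lambda,\kappa,b_0)\le p$ with $\kappa>0$. Let $\ell p\ge1/2$, $0<\delta<1$ and $t\ge1$. Put $a=4C_0tp\ell^{-\sigma}/(\delta\kappa)$, and assume $b+a\le b_0$. Then
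\begin{equation}
\psi((1-\delta)\lambda,(1-\delta)\kappa,b)\le\psi_\ell(\lambda,\kappa,b+a)+e^{-t}/\ell .
\label{decouple}
\end{equation}
Indeed, let $F=\lambda\Phi+\kappa M$ and $Y_D(b)=\E e^{(1-\delta)F_D(b)}$. Take $D\ge\ell$ and $b'\le b_0$. The event $F_{2D}(b_0)>4tDp/\delta$ contributes at most $e^{2Dp-4tDp}\le e^{-t}$ to $Y_{2D}(b')$. Outside it, both halves have $M(b_0)\le4tDp/(\delta\kappa)$. Eq. (\ref{mf}) then applies with $a_D=4tpD^{-\sigma}/(\delta\kappa)$, provided $b'+a_D\le b_0$. This gives $Y_{2D}(b')\le Y_D(b'+a_D)^2+e^{-t}$. Iteration over $D$ proves Eq. (\ref{decouple}), since $\sum_{D\ge\ell}a_D=a$.

\subsection{Finite-size criterion}

Let $s<\gamma<\lambda_0<\lambda<1$ and $0<\eta<\min(1,(\gamma\alpha-1)/3)$. There is $b_*>0$, independent of $W$, such that
\begin{equation}
\psi(\lambda,2b^\eta,b)\le b^\gamma\ \text{ for one }b<b_*\qquad\Longrightarrow\qquad\lambda_*\ge\lambda_0 .
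\label{criterion}
\end{equation}
To see this, assume $\psi(\tilde\lambda,\kappa,b)\le p=b^\gamma$ with $\tilde\lambda\ge\lambda_0$ and $\kappa\ge b^\eta$. Choose $1/2<\ell p\le1$, $\delta=b^\eta$, $t=\ln(1/b)$ and $b'=b^{1+\eta}$. Then $a\le Ctb^{\gamma\alpha-2\eta}\le b'$. Eq. (\ref{decouple}), followed by Eq. (\ref{contract}) with $r=2b^\eta$, gives
\begin{equation}
\psi((1-\delta)\tilde\lambda,(1-\delta)\kappa,b')\le Cb^{\gamma+\eta\lambda_0}\le(b')^\gamma .
\end{equation}
For small $b_*$, the product of the successive factors $1-\delta$ exceeds $\max(1/2,\lambda_0/\lambda)$. The step can therefore be repeated indefinitely, and $\psi(\lambda_0,0^+)=0$.

\subsection{Critical point $W_c$}

Define $W_c=\inf\{W:\lambda_*(W)\ge s\}$.

(i) As $W\to\infty$, the right side of Eq. (\ref{finite}) tends to zero. Eq. (\ref{criterion}) then shows that $W_c<\infty$.

(ii) Superadditivity gives $\psi(\lambda,b)\ge\lambda\ln(b/W)$. In Eq. (\ref{first}), take $\lambda=s/2$, fix a small $b$ and let $W\to0$. This shows that $W_c>0$.

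(iii) For $\lambda<s$, the bound $\psi_L(\lambda,b)\le Cb^{s/3}$ holds uniformly as $W\downarrow W_c$. Hence $\lambda_*(W_c)\ge s$.

Together with section \ref{sec_order} and Eq. (\ref{mfirst}), this proves the first sentence of the Theorem.

\section{Upper bound on the magnetic moments}
\label{sec_upper}

In this section $W\ge W_c$. We prove that, for all $\lambda<\lambda_*$, all $\eta>0$ and small $b$,
\begin{equation}
\psi(\lambda,b^\eta,b)\le Cb^s\ln(1/b).
\label{key}
\end{equation}
Let $\Lambda$ have size $L=L_{b/2}$. Put $\beta=L/b^2$ and $y=(3\alpha+1/\sigma)\ln(1/b)$. Divide $\Lambda$ into blocks $R$ of the size of a droplet. All sites of $R$ couple to the same operator
\begin{equation}
B=b+\sum_{k\in\Lambda\setminus R}J_{Rk}X_k,\qquad\|B\|\le\bar b=b+C_0|R|^{-\sigma}\asymp y^{-\sigma}.
\end{equation}
Call $R$ {\it typical} if $M_R(\bar b)$ and $\Phi_R(\bar b)$ are both at most $u=y^{1-6\rho}$. By Eqs (\ref{first}) and (\ref{mfirst}) and Markov's inequality, this has probability at least $1/2$.

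\subsection{Insertion of one droplet}

Suppose that $R$ is typical for the fields $h$, and that $\Phi_\Lambda(b;h)\le L/b$. Let $h^d$ agree with $h$ outside $R$ and make $R$ a droplet. We claim that
\begin{equation}
\Phi_\Lambda(b;h^d)\ge\Phi_\Lambda(b;h)+y-o(y)+\ln\av B_h .
\label{gain}
\end{equation}
The idea is that the droplet acts as a probe with $h_0\approx e^{-y}$, and also takes over the couplings mediated by the old content of $R$.

We use path integrals on $[-\beta,\beta]$. Let $\cZ_\Lambda[S]$ be the partition function for $h$, with the additional weight $\exp\int S(t)B(t)\,dt$. Define $\cZ_{\Lambda\setminus R}[S]$ likewise. A prime means that $b$ is replaced by $b\,{\rm sgn}\,t$ everywhere, including in $B$.

(i) {\it Removal of the old content.} Let $S(t)=\pm1$ have $j$ jumps, and write $X_R=\sum_{i\in R}X_i$. Replace the term $X_RB$ of the action by
$\theta X_RB+(1-\theta)S\,(uB+\bar bX_R)$.
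Compare the primed system with the unprimed one having $S=1$. In the latter, $\av B\le\bar b$ and $\av{X_R}\le M_R(\bar b)\le u$ for all $\theta\in[0,1]$. By Eq. (\ref{lebowitz}) with the sign $S(t)$, the ratio of the primed to the unprimed partition function increases with $\theta$.

At $\theta=0$ the block $R$ is decoupled and sits in the field $\bar bS$. By the FKG inequality, its own ratio is at least $e^{-j\Phi_R(\bar b)}$. Hence
\begin{equation}
\frac{\cZ'_{\Lambda\setminus R}[(1+u)S]}{\cZ_{\Lambda\setminus R}[1+u]}\le e^{ju}\,\frac{\cZ'_\Lambda[S]}{\cZ_\Lambda[1]} .
\label{remove}
\end{equation}

(ii) {\it Conditioning on the droplet.} By Eq. (\ref{obeta}), $O_\Lambda(h^d)$ is at most the probability that no cluster has marks on both sides of $t=0$. Condition on the cuts and bridges inside $R$. The conditional probability is a decreasing function of them, so we may sample them from the reference measure of section \ref{sec_drop}. It equals the ratio $\cZ'/\cZ$ of an Ising model in which each cluster of $R$ is one spin, and it increases when couplings are lowered.

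Among the bad indices with $|k|\tau\le\beta-3\tau$, let $T$ be a maximal set at mutual distance at least $5$. Switch off the coupling to $B$ within $6\tau$ of $\tau T\cup\{\pm\beta\}$. Each remaining time interval is covered by a cluster with at least $n/2\ge1+u$ sites. Keep only a coupling $(1+u)B$ for this cluster, and treat different intervals as independent spins. Then extend these couplings over the omitted times. This costs a factor $e^{C\tau u\bar b}=e^{o(y)}$ per omitted interval. The conditional probability is thus at most
\begin{equation}
e^{o(y)(|T|+1)}\sum_{S}\frac{\cZ'_{\Lambda\setminus R}[(1+u)S]}{\cZ_{\Lambda\setminus R}[1+u]},
\end{equation}
where $S=\pm1$ may jump only at the points of $\tau T$.

(iii) {\it Comparison with a probe.} Use Eqs (\ref{bad}) and (\ref{remove}) and sum over $T$. Since $\beta e^{-y+o(y)}\to0$, the points of $T$ where $S$ does not jump contribute a bounded factor. We obtain
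\begin{equation}
O_\Lambda(h^d)\le e^{o(y)}\sum_Se^{-(y-o(y))j(S)}\frac{\cZ'_\Lambda[S]}{\cZ_\Lambda[1]},
\end{equation}
where the $j(S)$ jumps lie in $\tau\mathbb Z$.

Moving one jump by at most $1$ changes $\cZ'_\Lambda[S]$ by a factor of at most $e^{2\bar b}$. The sum of the numerators is therefore bounded by the Dyson series of $\cZ'_{\Lambda+{\rm probe}}$, for a probe coupled to $B$ with $h_0=e^{-y+o(y)}$. Moreover $\cZ_{\Lambda+{\rm probe}}\le2e^{2\beta h_0}\cZ_\Lambda[1]$. Eqs (\ref{obeta}) and (\ref{probe}) now give
\begin{equation}
O_\Lambda(h^d)\le e^{o(y)}\left[h_0\,O_\Lambda(h)/\av B_h+2^{L+3}e^{-2L/b}\right].
\end{equation}
The last term is negligible because $O_\Lambda(h)\ge e^{-L/b}$. This proves Eq. (\ref{gain}).

\subsection{Counting the possible insertions}

Fix a small $\epsilon>0$. Take $\lambda'=\lambda_*+\epsilon$ and $\lambda\in[\lambda_*-2\epsilon,\lambda_*-\epsilon]$. Let $Q$ be the law of the disorder tilted by $e^F$, with $F=\lambda\Phi_\Lambda(b)+\kappa M_\Lambda(b)$.

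The droplet event is decreasing. By the Harris inequality, a field $h^d$ conditioned on it can be coupled to an unconditioned field $h$ so that $h^d\le h$, with equality outside $R$. Then $M(h^d)\ge M(h)$, and Eq. (\ref{gain}) gives
\begin{equation}
Q(R\text{ is a droplet})\ge e^{-4\epsilon y}\,\E_Q[\av B;\ R\text{ typical},\ \Phi\le L/b].
\end{equation}
Here we used $\av B^\lambda\ge\av B$, which holds because $\lambda<1$.

Group the blocks $R$ into larger blocks containing between $y$ and $2y$ of them. Call such a group {\it deficient} if it has fewer than two typical blocks. In a group that is not deficient, each site has a coupling of at least $cy^{-2\alpha}$ to a typical block not containing it. Also, $M\le L\le\Phi$ whenever $\Phi>L/b$. If ${\cal N}_1$ counts the droplets and ${\cal N}_2$ the deficient groups, it follows that
\begin{equation}
\E_QM\le e^{5\epsilon y}\,\E_Q[{\cal N}_1+{\cal N}_2+\Phi].
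\end{equation}

Under the original law, each ${\cal N}_i$ is a sum of at most $L$ independent indicators of mean at most $b^2$. The relative entropy of $Q$ is at most $\E_QF$. The entropy inequality gives $\E_Q{\cal N}_i\le\E_QF+\ln\E e^{{\cal N}_i}\le\E_QF+2Lb^2$. With $K=e^{6\epsilon y}$ and $\kappa\le1/(2K)$, we conclude that
\begin{equation}
\E_QM\le2K(\E_Q\Phi+Lb^2).
\end{equation}
Along the line $\lambda=\lambda_*-\epsilon-2K\kappa$, this reads $d\psi_L/d\kappa\le2Kb^2$. Integrate up to $\kappa=\epsilon/(2K)$ and use Eq. (\ref{finite}):
\begin{equation}
\psi\left(\lambda_*-2\epsilon,\frac{\epsilon}{2K},\frac b2\right)\le\psi(\lambda_*-\epsilon,b)+b^2 .
\end{equation}
Since $K=b^{-6\epsilon(3\alpha+1/\sigma)}$ and $\epsilon$ is arbitrary, Eq. (\ref{second}) proves Eq. (\ref{key}).

By the inequalities of Jensen and Markov, we have in particular for all $W\ge W_c$ and all block sizes $L$
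\begin{equation}
m(b)\le b^{s-o(1)},\qquad\Prob(M_L(b)>v)\le\exp\left[CLb^s\ln(1/b)-b^\eta v\right].
\label{tail}
\end{equation}

\section{Properties of the critical point}
\label{sec_crit}

\subsection{Lower bound on the magnetization}

Let $W=W_c$ and fix a small $\epsilon>0$. Call a block of size $\ell$ {\it active} if $M_\ell(b_+)>\ell^{-\epsilon}$, where $b_+=\ell^{-\alpha+\epsilon}$. We show that
\begin{equation}
\Prob(\text{active})>\ell^{-\epsilon}\qquad\text{for all large }\ell .
\label{active}
\end{equation}

(i) {\it Case $\lambda_*=s$.} With probability tending to one, the block contains a droplet with $e^y=\ell^{\alpha-\epsilon/2}$. With probability tending to one, a cluster of this droplet covers the times $[0,\ell^{\alpha-3\epsilon/4}]$ and carries a mark of the field $b_+$. Hence $M_\ell(b_+)\ge1/2$.

(ii) {\it Case $\lambda_*>s$.} Suppose that Eq. (\ref{active}) fails for arbitrarily large $\ell$. We verify the criterion of Eq. (\ref{criterion}) at some $W<W_c$, which is a contradiction.

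Choose $\lambda<\lambda_*$, $q<1$ and $\lambda_0$ with $s<\lambda_0<q^2\lambda$. Put
\begin{equation}
\theta=\frac{\epsilon(1-q)}{7\alpha},\qquad b^{-s}=\ell^{1+5\theta},\qquad L\asymp\ell^{1+6\theta}.
\end{equation}
Choose $s<\gamma<\min(\lambda_0,s\frac{1+6\theta}{1+5\theta})$. Then take $\eta$ admissible in Eq. (\ref{criterion}), and so small that $\kappa=b^{\eta/2}\ge\ell^{-\theta\min(1,\sigma)/2}$. Let $F=\lambda\Phi+\kappa M$. By Eq. (\ref{key}),
\begin{equation}
\psi(\lambda,\kappa,4b)\le p=Cb^s\ln(1/b),\qquad Lp\asymp\ell^\theta\ln\ell .
\end{equation}

We estimate $\E e^{qF_L(2b)}$. Let $N$ be the number of active sub-blocks of size $\ell$, and let ${\cal A}$ be their union. The event $F_L(4b)>\ell^{2\theta}$ contributes at most $\exp(Lp-(1-q)\ell^{2\theta})=o(1)$. The event $N>\ell^{2\theta}$ has probability at most $\exp(-\ell^{2\theta})$, so it contributes $o(1)$ by H\"older's inequality.

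Outside these two events, $M_{\cal A}(4b)\le\ell^{3\theta}$. Apply Eq. (\ref{mf}), taking as parts ${\cal A}$ and the individual inactive blocks. Raise the field from $2b$ to $4b$ on ${\cal A}$, and to $b_+$ elsewhere. The hypothesis holds because
$C_0\ell^{-\alpha-\epsilon}\le2b$ and $\ell^{-\alpha}(\ell^{3\theta}+C_0)\le b_+-2b$.
Since $1-O\le M$, an inactive block has $F(b_+)\le3\ell^{-\epsilon}$. Therefore
\begin{equation}
F_L(2b)\le F_{\cal A}(4b)+o(1).
\end{equation}

Any fixed set of $N\le\ell^{2\theta}$ sub-blocks can be packed into one block of size $N_1\ell$ without lowering a coupling, where $N_1$ is the first power of two above $\ell^{4\theta}$. To do so, group them according to their ancestors of size $N_1\ell$, and superimpose the groups one after another. Shift each group by bitwise addition modulo two on the $N_1$ positions. Such shifts preserve the hierarchy, and at most $N^2<N_1$ of them cause a collision. For a fixed set ${\cal A}$ this gives $\E e^{F_{\cal A}(4b)}\le e^{N_1\ell p}\le2$. By H\"older's inequality,
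\begin{equation}
\E e^{qF_L(2b)}\le1+o(1)+C\sum_{N\ge1}\left(\frac L\ell\,\ell^{-\epsilon(1-q)}\right)^N\le2 .
\end{equation}

Now apply Eq. (\ref{decouple}) to $qF$, with block size $L$, $\delta=1-q$ and $t=1$. Here $a\le Cb\,\ell^{-\theta\sigma}\ln\ell/\kappa\le b$, so $\psi(q^2\lambda,q^2\kappa,b)\le2/L$. By Eq. (\ref{finite}) and continuity in finite volume, some $W<W_c$ satisfies
\begin{equation}
\psi(q^2\lambda,q^2\kappa,b/2)\le3/L\le(b/2)^\gamma .
\end{equation}
As $q^2\kappa\ge2(b/2)^\eta$, Eq. (\ref{criterion}) gives $\lambda_*(W)\ge\lambda_0>s$. This contradicts the definition of $W_c$.

\subsection{Critical isotherm}

Eq. (\ref{active}) gives $m(\ell^{-\alpha+\epsilon})\ge\ell^{-1-2\epsilon}$ for all large $\ell$. Since $m$ is increasing and $\epsilon$ is arbitrary, $m(b)\ge b^{s+o(1)}$. With Eq. (\ref{tail}), this proves Eq. (\ref{main1}).

\subsection{Dynamical exponent $z$}

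For $b=L^{-\alpha-\epsilon}$, Eq. (\ref{tail}) gives $\Prob(M_L(b)>1/2)\le2Lm(b)\le L^{-s\epsilon/2}$. This is summable over $L=2^n$. By Eq. (\ref{gap}), almost surely $\Delta_L\ge L^{-\alpha-\epsilon}$ for large $L$.

For the upper bound, take $\ell\asymp L^{1/(1+2\epsilon)}$, $\epsilon'=4\epsilon/(1-s)$ and $b=\ell^{-\alpha+\epsilon'}$. By Eq. (\ref{tail}), each of the bounds
\begin{equation}
M_\ell(b)\le\ell^{s\epsilon'+\epsilon},\qquad M_L(b)\le\ell^{s\epsilon'+3\epsilon}
\end{equation}
fails with probability at most $\exp(-\ell^c)$. For an active block satisfying the first bound, Eq. (\ref{lowerfield}) gives
\begin{equation}
e^{\Phi_\ell(b)}\ge\frac{b\,M_\ell(b_+)}{b_+M_\ell(b)}\ge\ell^\epsilon\ge2 .
\end{equation}
By Eq. (\ref{active}), one of the $\asymp\ell^{2\epsilon}$ independent sub-blocks has this property, except with probability $\exp(-c\ell^\epsilon)$. Then $O_L(b)\le1/2$, and Eq. (\ref{gap}) gives
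\begin{equation}
\Delta_L\le4bM_L(b)\le L^{-\alpha+O(\epsilon)} .
\end{equation}
The exceptional probabilities are summable, and therefore $z=1+\sigma$.

\subsection{Magnetic exponent $x$}

Almost surely, for large $L$, one has $\Delta_L\le L^{-\alpha+\epsilon}$. Eqs (\ref{gap}) and (\ref{tail}) then give
\begin{equation}
1/2\le\mu_L\le M_L(L^{-\alpha+\epsilon})\le L^{2\epsilon}.
\end{equation}
Thus $x=1$, and the proof of the Theorem is complete.

\subsection{Comparison with the two renormalization schemes}

(i) The exponents of Eq. (\ref{sdrg}), predicted in \cite{jki}, are exact for the hierarchical chain. The disagreement with Eq. (\ref{blockrg}) is thus not an effect of the geometry. The threshold $\lambda_*=s$ is a rigorous counterpart of the extreme-value argument of \cite{jki}. It plays the same role as the critical exponential moment in the Derrida--Retaux model \cite{dr}.

(ii) In \cite{monthus}, the bound $x\le1/2$ was attributed to Central Limit fluctuations. The equal-time fluctuations of $\sum_iX_i$ are indeed at least $L^{1/2}$. However, the matrix element between the two lowest states is at most $L^{o(1)}$, so these fluctuations are carried by the higher states.

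(iii) The rule of \cite{monthus} for the renormalized transverse field satisfies $h_R\le\min(h_{2i-1},h_{2i})$. Its exact iteration therefore gives at most the smallest of the $L$ initial fields, which is of order $1/L$. So the estimate $z\simeq2/3$ at $\sigma=2/3$ cannot be asymptotic even within that scheme.

\section{Conclusion}

For the Dyson hierarchical quantum Ising chain with transverse fields uniform on $[0,W]$, we have proved $z=1+\sigma$, $x=1$ and the critical isotherm of Eq. (\ref{main1}), for all $\sigma>0$. No small parameter is needed. The decisive property of the flat distribution is $\lambda_*\le1$, which lets the possible attachments of a rare region count the whole magnetic moment.

The method does not resolve logarithmic factors, and it does not decide whether the correlation length has the essential singularity predicted in \cite{jki}. The insertion and packing steps use the hierarchical structure, so the translation invariant chain also remains open.

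\appendix

\section{Reminder on ferromagnetic path integrals}

\subsection{Correlation inequalities}

By the Trotter formula, the system on $\Lambda\times[-\beta,\beta]$ with free ends is a limit of classical Ising ferromagnets. The Griffiths and FKG inequalities hold, as does the GHS inequality \cite{ghs}
$\av{S_x;S_yS_z}\le\av{S_y}\av{S_x;S_z}+\av{S_z}\av{S_x;S_y}$.

Let a prime denote the same ferromagnet in fields $a'_x$ with $|a'_x|\le a_x$. Then $|\av{S_x}'|\le\av{S_x}$ and $\av{S_x;S_y}\le\av{S_x;S_y}'$. The second inequality follows from the Ellis--Monroe construction \cite{ghs}. Take copies $1,3$ in the field $a$ and copies $2,4$ in the field $a'$. Let $v_1,\dots,v_4$ be the half-sums of the four spins with signs $(++++)$, $(++--)$, $(+-+-)$, $(-++-)$. Their single-site moments are nonnegative, the couplings remain ferromagnetic, and the fields enter as $(a+a')v_1+(a-a')v_3$. Hence $\av{v_2(x)v_4(y)}\ge0$, which is the claim.

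For either sign $\varepsilon=\pm1$, it follows that
\begin{equation}
\av{S_xS_y}-\av{S_xS_y}'\le\av{S_x}\left(\av{S_y}-\varepsilon\av{S_y}'\right)+\av{S_y}\left(\av{S_x}-\varepsilon\av{S_x}'\right).
\label{lebowitz}
\end{equation}
With $a'=a\,{\rm sgn}\,t$, $\varepsilon={\rm sgn}\,t$ and $\beta\to\infty$, this gives $\partial_{J_{jk}}\Phi\le m_j\partial_{b_k}\Phi+m_k\partial_{b_j}\Phi$.

\subsection{Gap in a longitudinal field}

If all $b_i\ge b>0$ and all $h_i\ge0$, then
\begin{equation}
E_1-E_0\ge2b .
\label{ly}
\end{equation}
Linear bounds of this kind are known \cite{rt,bravyi}, with the constant $2$ appearing in \cite{bravyi}. We include a proof based on the superharmonicity idea of \cite{grs}.

Replace $b_i$ by $b_i-b+\zeta$, and let $e_0(\zeta)\le e_1(\zeta)$ be the two smallest real parts of the eigenvalues. For ${\rm Re}\,\zeta>0$, the Lee--Yang theorem \cite{sf} states that ${\rm Tr}\,e^{-\beta H}\ne0$. By Vitali's theorem, $\beta^{-1}\ln{\rm Tr}\,e^{-\beta H}$ converges there to an analytic function. Its real part is $-e_0$, so $e_0$ is harmonic.

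The logarithm of the spectral radius of the exterior square of $e^{-H}$ is subharmonic and equals $-e_0-e_1$. Hence $e_1-e_0-2\,{\rm Re}\,\zeta$ is superharmonic. It is nonnegative on the imaginary axis. It is also bounded below, since $H$ is a bounded perturbation of the normal matrix $-\zeta\sum_iX_i$. By the minimum principle it is nonnegative, which at $\zeta=b$ is Eq. (\ref{ly}).

\subsection{Space-time clusters}

In the random-cluster representation \cite{fk}, the time lines carry cuts of rate $h_i$, bridges of rate $2J_{ij}$ and marks of rate $2b_i$. Each unmarked cluster has weight $2$. Adding bridges or marks, or removing cuts, increases a configuration.

The measure satisfies the FKG inequality. It increases with $J$, $b$ and the length of the time interval, and its conditional laws increase with the conditioning configuration. In particular, in any region it dominates the free measure of that region. Given everything else, the bridges and marks dominate independent Poisson processes of rates $J_{ij}$ and $b_i$.

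The magnetization $m_i$ is the probability that $(i,0)$ lies in a marked cluster. If some longitudinal fields are reversed, the ratio of partition functions is the probability that no cluster has marks of both signs. For the field $b\,{\rm sgn}\,t$, this ratio $\cZ'/\cZ$ decreases to $O$ as $\beta\to\infty$. A cluster with marks of both signs meets $t=0$, so $1-O\le M$. Finally, the normalized free boundary state has overlap at least $2^{-|\Lambda|/2}$ with the ground state. Eq. (\ref{ly}) therefore gives
\begin{equation}
O\le\cZ'/\cZ\le O+2^{|\Lambda|+2}e^{-2b\beta}.
\label{obeta}
\end{equation}

\end{document}
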